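# Resolution of singularities of tropical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tropicalisation of every algebraic surface over the Puiseux series is the image of a smooth tropical surface under a morphism of degree one. We also treat surfaces that need not be realisable. In particular, a two-dimensional tropical fan is the push-forward of a matroid variety if and only if it satisfies the Hodge index theorem.

## 1. Introduction

Large parts of tropical intersection theory and moduli theory work only on smooth tropical varieties, which are locally matroid varieties. Examples are the intersection product of cycles [FR, S1], and the fibre products and the universal property of $\mathcal M_n$ found by François and Hampe [FH]. The varieties one meets are often singular. Already in [FH], equivalent families are only shown to be isomorphic when one of the total spaces is smooth. An algebraic geometer would appeal to Hironaka's theorem. This paper proves a tropical counterpart for surfaces.

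A fan curve is easily seen to be the image of a tropical line (cf. [I]), whereas an algebraic curve has a smooth embedded tropicalisation only if it is a Mumford curve [J]. We know of no earlier general result in dimension two. Semistable reduction produces tropical complexes in the sense of Cartwright [C]. Their vertices carry the intersection forms of arbitrary projective surfaces, while a vertex of a smooth tropical surface [S2] comes from an abstract line arrangement. There is also an obstruction: matroid varieties satisfy the Hodge index theorem [AHK], and Babaee and Huh [BH] constructed a fan that does not. Fans that satisfy it were studied by Ross [R]. The related problem of realising Lorentzian quadratic forms by algebraic surfaces, up to a multiple, is treated in [HHMWW].

Section 2 fixes the notation. In section 3 we state that every polarised complex with a canonical divisor is a retract of a smooth tropical surface (theorem 3.1), and deduce our main results:

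- The tropicalisation of an algebraic surface has a resolution (theorem 3.2).
- A two-dimensional fan is the push-forward of a matroid variety exactly if it satisfies the Hodge index theorem (theorem 3.4).
- If $X$ is defined over $\mathbb Q$ and all its stars satisfy the Hodge index theorem, then $2X$ has a resolution. For locally irreducible $X$ this condition is also necessary (theorem 3.5).

The remaining sections prove theorem 3.1 by means of design theory. In section 4 we turn smoothness into one identity of quadratic forms. In section 5 we construct many smooth surfaces that are contracted onto a curve, using Wilson's cyclotomic method [W1, W2]. Section 6 uses these to convert solutions with signs into genuine ones. This strategy is borrowed from the existence theory of designs, and it relies on the decomposition theorem of [BKLOT, M]. In section 7 we obtain a solution with signs by writing the definite form given by the Hodge index theorem as a sum of integer squares.

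## 2. Preliminaries and notations

### 2.1. Smooth surfaces and resolutions

We use the language of tropical cycles from [AR]. A tropical surface in $\mathbb R^n$ is a two-dimensional cycle with positive weights.

A simple matroid $M$ of rank $3$ on a set $H$ is a family of proper subsets of size at least $2$, its flats of rank $2$, such that every pair of elements lies in exactly one of them. We write $\mathrm B(M)\subset\mathbb R^H/\mathbb R(1,\dots,1)$ for its matroid variety modulo lineality [AK]. The maximal cones are spanned by a coordinate vector $V_h$ and by $V_F=\sum_{i\in F}V_i$, where $F\ni h$ is a flat of rank $2$.

A *smooth tropical surface* is a space glued from finitely many closed polyhedra, with charts to open subsets of such fans whose transition maps are integer affine (cf. [FR, S2]). All its weights are $1$.

**Definition 2.1.** A *resolution* of a tropical surface $X$ is a morphism $f:Y\to X$ from a smooth tropical surface with $f_*Y=X$.

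A two-dimensional fan cycle $F$ has the *Hodge index property* if the form $\varphi\mapsto\deg(\varphi\cdot\varphi\cdot F)$ is not positive definite on any two-dimensional space of conewise linear functions. This can be tested on one unimodular fan structure, since a star subdivision adds an orthogonal summand $(-1)$. On $\mathrm B(M)$ the form is
$$\Big(\sum_h x_h\Big)^2-\sum_F\Big(x_F-\sum_{h\in F}x_h\Big)^2,$$
so $\mathrm B(M)$ has the property. By the projection formula, so do its push-forwards along integer linear maps.

### 2.2. Complexes

Our graphs have finitely many vertices, rays and bounded edges of rational length. Loops are allowed. A *flag* is an end of an edge at a vertex, and $\bar h$ is the other flag of the bounded edge containing $h$. Functions on edges are also regarded as functions on flags.

A *cell* is a two-dimensional rational polyhedron in $\mathbb R^2$ whose sides are attached to distinct edges of the graph, preserving lattice lengths. We require that it has a vertex and that the primitive side directions at each vertex form a lattice basis. Each vertex of the cell gives a *corner*, that is, a pair of flags $h\sim h'$.

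Let a bounded side have primitive direction $w$, and let $w_1,w_2$ be the directions of the other sides leaving its start and its end. Then $w_1-w_2=sw$ for an integer $s$. For example, $s=1$ in a triangle, and $s=0$ in a rectangle or half-strip.

Given finitely many cells, let $\operatorname{val}(e)$ be the number of sides on the edge $e$, and let $s(e)$ be the sum of their numbers $s$. If a function is affine on all cells and has outgoing slopes $x_h$, then for a flag $h$ of a bounded edge $e$,
$$\sum_{h'\sim h}x_{h'}-\sum_{h'\sim\bar h}x_{h'}=s(e)\,x_h.\tag{2.1}$$

The next definition is a variant, with unbounded cells, of the weak tropical complexes of [C].

**Definition 2.2.** A *complex* $\Delta$ consists of a graph $\Gamma$ without isolated vertices, finitely many cells, and integers $\alpha_h$ with $\alpha_h+\alpha_{\bar h}=s(e)$ on bounded edges. We require that bounded edges have length $1$ and that the cells are triangles, half-strips or quadrants. We also require $\Delta$ to be *simplicial*: it is the slice at height $1$ of a simplicial cone complex in which each cone is determined by its rays.

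Let $E_v$ be the set of edges at $v$, identified with their flags. The *intersection form* at $v$ is
$$Q_v(x)=\sum_{\text{corners at }v}2x_ex_{e'}-\sum_{e\in E_v}\alpha_ex_e^2.$$
We write $Q_v$ for its matrix as well.

As $\Delta$ is simplicial, it has no loops, and two flags form at most one corner. Moreover, every $x\in\mathbb Q^{E_v}$ is the slope vector at $v$ of a function $\varphi$ that is affine on all edges and cells. By (2.1), the number $(\operatorname{div}\varphi)_e:=(Q_vx)_e$ is the same for both ends $v$ of a bounded edge $e$.

**Definition 2.3.** A *polarisation* is a positive rational function $\omega$ on the edges, with restrictions $\omega_v$ to $E_v$, such that every $Q_v$ is negative semidefinite on $\omega_v^\perp$ and vanishes there only on
$$N_v:=\omega_v^\perp\cap\ker Q_v.$$
We put $\Lambda_v:=\mathbb Z^{E_v}\cap N_v^\perp$. A *canonical divisor* is an integer function $K$ on the edges with $K\equiv\operatorname{val}\pmod 2$ and $K_v\in\Lambda_v$ for all $v$. A map $\Delta\to\mathbb R^n$ is *linear* if it is integer affine on edges and cells and the slope vectors of its coordinates lie in the spaces $N_v$.

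We use the theorem of Knudsen, Mumford and Waterman [KKMS] in the following form, which allows unbounded cells [ALT, theorem 2.7]. After a dilation, the slice of a rational cone complex has a projective subdivision into products of unimodular simplices and orthants. We call this a *unimodular subdivision*.

### 2.3. Two results from design theory

**Theorem 2.4** ([W1]). *Fix $k$ and $\lambda$. Let $\mathbb F$ be a sufficiently large finite field of order $\equiv1\pmod\lambda$, and let $U\subset\mathbb F^*$ be the subgroup of index $\lambda$. For any cosets $U_{ij}$ of $U$ there are $c_1,\dots,c_k\in\mathbb F$ with $c_j-c_i\in U_{ij}$ for all $i<j$.*

**Theorem 2.5** ([BKLOT, theorem 1.2], using [M]). *For $r\ge3$ there is $\varepsilon>0$ such that the following holds for large $N$. Let $G$ be an $r$-partite graph with classes of size $N$. Assume that each vertex has equally many neighbours in all other classes, and at least $(1-\varepsilon)N$ in each. Then $G$ is an edge-disjoint union of $r$-cliques.*

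## 3. Resolutions of tropical surfaces

**Theorem 3.1.** *Let $\Delta$ be a polarised complex with a canonical divisor. Then $\Delta$ is a subcomplex of a smooth tropical surface $Y$, and there is a cellwise integer affine retraction $\rho:Y\to\Delta$ that maps all other cells into $\Gamma$. For every linear map $f:\Delta\to\mathbb R^n$, the composition $f\circ\rho$ is a morphism.*

We first draw the consequences. The proof is completed in section 7.

**Theorem 3.2.** *Let $Z$ be an irreducible surface in a torus over the field of complex Puiseux series. Then $\operatorname{Trop}(Z)$ has a resolution.*

*Proof.* We may assume that $Z$ is defined over $\mathbb C((t))$. After a base change, resolution and semistable reduction [KKMS] provide a regular projective scheme $\mathcal Z$ over $\mathbb C[[t]]$ and a horizontal divisor $\mathcal H$ with the following properties. The special fibre $\mathcal Z_0$ is reduced, $\mathcal Z_0+\mathcal H$ has simple normal crossings, and the complement of this divisor maps birationally to $Z$. A barycentric subdivision of the cone complex, followed by a unimodular one, gives another such model. Its dual complex $\Delta$ is simplicial.

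The vertices of $\Delta$ are the components $Z_v$ of $\mathcal Z_0$. The edges $e\in E_v$ are the curves $D_e$ cut out on $Z_v$ by the other components of $\mathcal Z_0+\mathcal H$. Put $\alpha_e=-D_e^2$ on $Z_v$. The condition on $\alpha$ is the triple point formula, and $Q_v$ is the intersection matrix of the $D_e$.

Let $\omega_e$ be the degree on $D_e$ of an ample divisor of $\mathcal Z$. By the Hodge index theorem this is a polarisation, and $N_v$ consists of the numerically trivial combinations of the $D_e$. By adjunction,
$$K_e:=2g(D_e)-2+\operatorname{val}(e)=\Big(K_{Z_v}+\sum_{e'\in E_v}D_{e'}\Big)\cdot D_e$$
is a canonical divisor.

The valuations of the coordinates define a map $f:\Delta\to\mathbb R^n$. Its slope vectors at $v$ are principal divisors on $Z_v$, so $f$ is linear. By [GRW, section 8], its image is $\operatorname{Trop}(Z)$, and the weight of a general point is the sum of the lattice indices of the cells above it. Hence $f\circ\rho$ is a resolution. ∎

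For surfaces that are not given as tropicalisations we build the complex directly.

**Lemma 3.3.** *Let $X\subset\mathbb R^n$ be a tropical surface defined over $\mathbb Q$ whose stars have the Hodge index property. After a dilation of $X$ there are a polarised complex $\Delta$ and a linear map $\Delta\to X$ under which the sum of the cells pushes forward to $X$. If $X$ is a fan, then $\Delta$ can be chosen with one vertex. If $X$ is a fan or has even weights, then $\Delta$ has a canonical divisor.*

*Proof.* Choose a rational hyperplane arrangement with pointed faces, some of which form a polyhedral structure $\mathcal X$ of $X$. Subdivide the cone over the arrangement barycentrically and then unimodularly. If $X$ is a fan, we work with fans in $\mathbb R^n$ instead. The resulting subdivision of $\mathbb R^n$ carries a strictly convex piecewise integer affine function $\psi$.

The cone over the $1$-skeleton of $\mathcal X$ is now a full subcomplex, because this holds after the barycentric subdivision and is preserved by further subdivisions. Take $w$ copies of each subdivided maximal cell of $\mathcal X$ of weight $w$, and glue all copies along the $1$-skeleton. By fullness the result $\Delta$ is simplicial.

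Let $u_h\in\mathbb Z^n$ be the primitive direction of a flag. The balancing condition gives integers $\alpha_h$ with $\sum_{h'\sim h}u_{h'}=\alpha_hu_h$. By (2.1) they make $\Delta$ a complex.

We claim that $Q_v$ has at most one positive eigenvalue. Off the $1$-skeleton of $\mathcal X$, it is a positive multiple of the form of $\operatorname{Star}_X(v)$. On the $1$-skeleton, $\mathbb R^{E_v}$ is the $Q_v$-orthogonal sum of two subspaces. The first consists of the vectors that agree on all copies of a flag, and it carries the form of the star. The second consists of the vectors $y$ that vanish on the $1$-skeleton and sum to zero over the copies of each other flag.

On each copy of a maximal cell of $\mathcal X$ at $v$, choose a nonzero affine function $\ge0$ vanishing at $v$, with slopes $\lambda_h$. Interior flags have $\lambda_h>0$ and $\alpha_h\lambda_h=\sum_{h'\sim h}\lambda_{h'}$. So this copy contributes at most
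$$-\sum\lambda_h\lambda_{h'}(y_h/\lambda_h-y_{h'}/\lambda_{h'})^2\le0$$
to $Q_v(y)$, where the sum runs over the corners between interior flags. The claim follows.

Put $\omega=\operatorname{div}\psi$. After subtracting an affine function, $\psi$ vanishes on a given edge or vertex and is positive elsewhere. Hence $\omega>0$, and the slope vector $x$ of $\psi$ at $v$ satisfies $Q_v(x)>0$. Since $\omega_v^\perp$ is the $Q_v$-orthogonal complement of $x$, we have a polarisation with $N_v=\ker Q_v$. In particular, the map to $X$ is linear.

If the weights are even, then all valences are even and we take $K=0$. If there is only one vertex, we use that the diagonal of a symmetric matrix over $\mathbb F_2$ lies in its image. Choose an integer vector $y$ with $Q_vy\equiv\alpha\pmod2$ and put $K=Q_v(y+(1,\dots,1))$. ∎

**Theorem 3.4.** *For a two-dimensional tropical fan $X$ with positive weights the following are equivalent:*

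1. *$X$ has the Hodge index property.*
2. *There are a matroid $M$ of rank $3$ and an integer linear map $f:\mathrm B(M)\to X$ with $f_*\mathrm B(M)=X$.*

*Proof.* We saw in section 2.1 that (2) implies (1). Conversely, apply lemma 3.3 and theorem 3.1, and take the star of $Y$ at the vertex of $\Delta$. By the construction in proposition 4.3 it is a fan $\mathrm B(M)$. ∎

We call $X$ *locally irreducible* if every two-dimensional subcycle of a star of $X$ is a rational multiple of that star.

**Theorem 3.5.** *Let $X$ be a tropical surface defined over $\mathbb Q$. If all stars of $X$ have the Hodge index property, then $2X$ has a resolution. Conversely, if $X$ is locally irreducible and some positive multiple of $X$ has a resolution, then all stars have the Hodge index property.*

*Proof.* The first part follows from lemma 3.3 and theorem 3.1, since the dilation can be undone by rescaling $Y$. For the converse, let $f_*Y=dX$ and $p\in X$. Then $d\cdot\operatorname{Star}_X(p)$ is the sum of the push-forwards of the stars of $Y$ at the finitely many points over $p$ that lie on a cell with two-dimensional image. Each summand has the Hodge index property and is a positive multiple of $\operatorname{Star}_X(p)$. ∎

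**Example 3.6.** The fan in $\mathbb R^4$ from [BH, section 5] has no subcycles of dimension two besides its rational multiples, and it fails the Hodge index property. By the argument above, none of its multiples has a resolution.

**Remark 3.7.** Like tropical modifications, our resolutions contract unbounded cells. The surfaces $Y$ are abstract, and we claim neither that they embed in a vector space nor that their matroids are realisable. We do not know whether the factor $2$ in theorem 3.5 is ever needed. It serves only to provide a canonical divisor. Dimensions above two remain open.

## 4. Designs and smooth surfaces

This section reduces the construction of $Y$ to a combinatorial problem. Until section 7 we fix $\Delta$, an integer polarisation $\omega$ and an integer $A\ge2$.

**Notation 4.1.** We define a graph $\Theta$ with a map $\rho:\Theta\to\Gamma$ of integer slope on each edge. It contains the vertices of $\Gamma$, which we call *old*, together with the following.

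- For each edge $e$ of $\Gamma$ and $1\le a\le A$, an edge $L_{e,a}$ mapped onto $e$ with slope $a$.
- For each flag $h$ of a bounded edge of $\Gamma$, leading from $v$ to $v'$, and $1\le a<A$, a *new* vertex $w$ over the point at distance $a/(a+1)$ from $v$. It is joined to $v$ by an edge $P_{h,a}$ of slope $a$, and to $v'$ by an edge $P'_{h,a}$ of slope $1$. Both have length $1/(a+1)$.
- At every vertex, one ray and oriented loops of lengths $1,\frac12,\dots,\frac1A$. These edges have slope $0$ and are called *contracted*.

A *$\Theta$-graph* has the vertices of $\Theta$, and each of its edges is a copy of an edge of $\Theta$, called its *type*. We regard the edge $e$ of $\Gamma$ as a copy of $L_{e,1}$. The set of flags at $v$ is denoted by $H_v$.

For a new vertex $v$ over $e$, let $E_v$ consist of the two directions in $e$, and put $\omega_v=(\omega_e,\omega_e)$. At any vertex, let $\pi:\mathbb R^{H_v}\to\mathbb R^{E_v}$ send a flag of slope $a$ to $a$ times its direction. A vector $m$ is *regular* if $\pi(m)\in\mathbb R\omega_v$.

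We treat flags as variables and identify a set of flags with its sum. A quadratic form $q$ in the flags has a symmetric matrix. Its rows and its diagonal $\delta(q)=\sum q_{hh}h$ are combinations of flags.

**Definition 4.2.** There are four kinds of *pieces* $\gamma$, each with a quadratic form $q_\gamma$.

1. A *block* is a set $B$ of at least two flags at one vertex. Its form is $B^2$.
2. A *cell* has the form $\sum_{\text{corners}}2hh'-\frac12\sum_{\text{bounded sides}}s\,(h^2+\bar h^2)$.
3. A *flap* is a pair $(h,z)$ of distinct flags at one vertex, where $z$ is a contracted ray. Its form is $2hz+\frac12(h^2-\bar h^2)$, or just $2hz$ if $h$ is a ray.
4. A *dummy* is a ray $h$ with a sign. Its form is $\pm h^2$.

A piece *covers* the pairs of distinct flags $h,h'$ for which $2hh'$ occurs in its form. It is *proper* unless it is a block containing both flags of a loop.

A *design* $W$ is a finite family of pieces covering no pair twice, and $q_W$ is the sum of their forms. It is *complete* if
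$$q_W=\sum_vH_v^2\tag{4.1}$$
and every $H_v$ is regular, has at least three elements and is not a block.

**Proposition 4.3.** *The cells of a complete design can be extended to a smooth tropical surface by attaching one ray for each block and cells of the shape $e\times\mathbb R_{\ge0}$ along edges $e$. A cellwise integer affine function that is constant on the added rays is a morphism if its slopes sum to zero over every block and every $H_v$.*

*Proof.* By (4.1), the blocks, corners and flaps at $v$ are the flats of rank $2$ of a simple matroid $M_v$ of rank $3$ on $H_v$. Its fan $\mathrm B(M_v)$ consists of the unimodular cones $\langle V_h,V_{h'}\rangle$ for corners and flaps, and $\langle V_h,V_B\rangle$ for blocks $B\ni h$.

Attach a ray at $v$ for each block at $v$. Suppose that $h$ lies in $r_h$ blocks and is the first member of $\varphi_h$ flaps. Each of these gives a corner between $h$ and a ray that is still to be filled. If $h$ is a ray, we fill these corners with quadrants. If $h$ lies on a bounded edge $e$, the diagonal of (4.1) reads
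$$r_h-\tfrac12s(e)+\tfrac12(\varphi_h-\varphi_{\bar h})=1.$$
Together with the equation for $\bar h$, this says
$$r_h+\varphi_h=r_{\bar h}+\varphi_{\bar h},\qquad (r_h-1)+(r_{\bar h}-1)=s(e).$$
By the first equation we can match the unfilled corners at the two ends of $e$ and fill each matched pair with a half-strip. Its two unbounded sides may lie on the same ray.

A neighbourhood of $v$ is now identified with a neighbourhood of $0$ in $\mathrm B(M_v)$, and this chart continues along every edge leaving $v$. A cellwise integer affine function is affine in the chart along $h$ exactly if
$$\sum_{h'\sim h}x_{h'}=(r_h-1)x_h,$$
where the sum includes the new corners. Half-strips do not change $s(e)$. So by (2.1) and the second equation above, the two charts along a bounded edge have the same integer affine functions. They are therefore compatible. The last assertion is the condition for being linear on each $\mathrm B(M_v)$. ∎

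Flaps allow us to pass from the form of a cell to an intersection form.

**Lemma 4.4.** *Consider a linear combination of cells and numbers $\alpha_h$ with $\alpha_h+\alpha_{\bar h}=s(e)$. Put*
$$Q=\sum_{\text{corners}}2hh'-\sum\alpha_hh^2,\qquad \phi_v=\sum_{h\in H_v}(\operatorname{val}(h)-\alpha_h)h,$$
*so that $\phi_v$ is the sum of the rows of $Q$ at $v$. Let $z_v$ be a further contracted ray at $v$. By adding multiples of flaps and dummies one obtains the form $Q+\sum_v2z_v\phi_v$. The multiples are integers if the data are.*

*Proof.* Add the flap $(h,z_v)$ with coefficient $\operatorname{val}(h)-\alpha_h$. On a bounded edge the coefficient of $h^2$ becomes $-\frac12s(e)-\frac12(\alpha_h-\alpha_{\bar h})=-\alpha_h$. On rays we use dummies. ∎

## 5. Null designs

We now single out pieces that do not contribute to the degree of $\rho$.

**Definition 5.1.** The *null pieces* are the regular blocks, the flaps, the dummies and the following cells.

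1. *Products.* For an edge $\theta$ of $\Theta$ and a loop length $l$, the cell $\theta\times[0,l]$. Two sides have type $\theta$, and the remaining sides are loops of length $l$.
2. *Wedges.* For a flag $h$ of an edge $\theta$, the cell in which two sides of type $\theta$ meet at their ends $h$. It is a quadrant if $\theta$ is a ray. Otherwise it is a triangle whose third side is a loop.
3. *Links.* For a ray $e$ of $\Gamma$, the quadrants with sides $L_{e,1},L_{e,a}$. For a flag $h$ of a bounded edge $e$ and $l=1/(a+1)$, the following two cells:
   - the triangle with vertices $(0,0),(l,0),(0,l)$ and sides $P_{h,a},P'_{h,a},L_{e,a+1}$;
   - the trapezoid with vertices $(0,0),(l,0),(l,l),(0,1)$, whose sides are $P_{h,a}$, $P'_{h,a}$, a loop of length $l$ (in a fixed orientation) and $L_{e,1}$.

On each of these cells $\rho$ extends to an integer affine map to $\Gamma$. On the last two it is $ax+(a+1)y$ and $ax+y$ respectively. A *null design* is a design of null pieces.

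**Proposition 5.2.** *Every null design of proper pieces is contained in a complete null design on a larger $\Theta$-graph.*

The proof needs a lemma on convex cones and some preparation. Let $h_1,h_2$ be flags of the same type on bounded edges. The two wedges on these edges minus the product on the same edges and loops form a signed combination that we call a *handle*. Its form is
$$-(h_1-h_2)^2-(\bar h_1-\bar h_2)^2-\tfrac12(y^2+\bar y^2+y'^2+\bar y'^2),\tag{5.1}$$
where $y,\bar y$ and $y',\bar y'$ are the flags of the two loops. For rays, a handle is a wedge with two dummies, and its form is $-(h_1-h_2)^2$.

Let $\tau$ replace each flag by its type, and put $T(\gamma)=(\tau q_\gamma,\tau\delta(q_\gamma))$. Let $\mathcal C$ be the convex cone generated by the $T(\gamma)$ of all null pieces. For a function $\nu$ on the edges of $\Theta$ we write $\nu_v=\sum_{h\in H_v}\nu_hh$.

**Lemma 5.3.** *There is a positive integer function $\nu$ such that all $\nu_v$ are regular and $(\sum_v\nu_v^2,0)$ lies in the relative interior of $\mathcal C$.*

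*Proof.* Let $R_v$ be the space of regular vectors of $\Theta$ at $v$, and let $R'_v$ be the subspace involving no contracted flags. The real functions $\nu$ that are regular at all vertices form a rational vector space which contains positive functions.

This space maps onto every $R'_v$. At a new vertex, $R'_v$ is a line. At an old vertex, take $m\in R'_v$ with $\pi(m)=t\omega_v$. Regularity at the new vertices extends $m$ to all edges over $E_v$, and for the other $e$ we give $L_{e,1}$ the weight $t\omega_e$. So we can choose a positive $\nu$ whose component in each $R'_v$ lies in no proper rational subspace.

It suffices to prove the assertion for this real $\nu$. Indeed, the blocks of types $m$ and $2m$ show that $(\sum\tilde\nu_v^2,0)$ lies in the span of $\mathcal C$ for every regular $\tilde\nu$. We may then pass to a nearby rational function and rescale.

Let $\Phi(q,\delta)=b(q)+c(\delta)$ be a linear form that is nonnegative on $\mathcal C$ and satisfies $\sum b(\nu_v^2)\le0$. By the separation theorem we must show that $\Phi$ vanishes on $\mathcal C$ and on $(\sum\nu_v^2,0)$.

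*Step 1: blocks.* We have $F(m):=b(m^2)+c(m)\ge0$ for all nonnegative integer $m\in R_v$ with coordinate sum at least $2$. Scaling gives $b(m^2)\ge0$ for all nonnegative $m\in R_v$. Hence $b(\nu_v^2)=0$ is a local minimum. So $b$ is positive semidefinite on $R_v$, with $\nu_v$ in its kernel. Taking $m$ at bounded distance from large multiples of $\nu_v$, we get $c(\nu_v)\ge0$.

*Step 2: products and flaps.* Fix a loop length $l$, and let $Y_v=y+\bar y$ be the sum of the flags of that loop at $v$. The products $\theta\times[0,l]$, weighted by $\nu_\theta$, add up to $(\sum2\nu_vY_v,0)$. The flaps $(h,z_v)$, weighted by $\nu_h$, add up to $(\sum2\nu_vz_v,0)$. Both sums are killed by $\Phi$, so $\Phi$ vanishes on every product and flap. It also vanishes on dummies, which occur with both signs. The product of a loop with itself, the flap of two contracted rays and the dummies give
$$b(Y_v^2)=b(z_v^2)=c(z_v)=0.$$
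In particular $c(Y_v)=F(Y_v)\ge0$.

*Step 3: wedges.* The value of $\Phi$ on a handle is now the sum of its values on the wedges in it. By (5.1), the handles over all $\theta$, weighted by $\nu_\theta$, give
$$0\le-2\sum_vc(\nu_v)-\sum_{\text{loops}}k_y\big(b(y^2)+b(\bar y^2)+c(y+\bar y)\big)$$
with all $k_y>0$. So all terms vanish, and $\Phi$ is zero on wedges. Since $2c(y)=F(2y)\ge0$, and likewise for $\bar y$, we also get $c(y)=c(\bar y)=0$.

Thus $F$ is invariant on $R_v$ under translation by multiples of $\nu_v$ and of the contracted flags. By Kronecker's theorem, the positive integer points are dense in $R_v$ modulo these translations. Hence $F\ge0$ on all of $R_v$, and therefore $c=0$ on $R_v$. At a new vertex the translations span $R_v$, so there also $b=0$ on $R_v$.

*Step 4: links.* Take one copy of every link. For each trapezoid, subtract the wedge whose two sides of type $P'_{h,a}$ meet at the new vertex, attached to the same loop as the trapezoid. On loops put $\alpha_h=s(e)/2$. On the other edges define $\alpha_h$ by $\sum_{h'\sim h}x_{h'}=\alpha_hx_h$, where $x$ denotes the slopes of a coordinate on the underlying edge of $\Gamma$. By (2.1), lemma 4.4 applies.

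All rows of the resulting $Q$ are regular. This follows from the definition of $\alpha$ for non-contracted flags, and from the subtracted wedges for loops. Hence $\phi_v$ is regular. Add the flaps and dummies of lemma 4.4, and subtract $\operatorname{val}(e)/2$ handles for each edge $e$. Up to contracted flags, $\tau\delta$ becomes $\sum\tau\phi_v$, which is killed by $c$. Steps 2 and 3 leave
$$\sum_{\text{links }\gamma}\Phi(T(\gamma))=b(\tau Q)=-\sum a_ha_{h'}\,b\big((h/a_h-h'/a_{h'})^2\big).$$
Here $a_h$ is the slope of $h$, and the last sum runs over the corners of links between non-contracted flags at old vertices.

The left side is nonnegative and the right side is nonpositive, so all terms vanish. At an old vertex these corners connect all flags of $\Theta$ with the same direction: for a bounded edge we have $L_{e,1}\sim P_{h,a}\sim L_{e,a+1}\sim P'_{\bar h,a}$. Hence the vectors $h/a_h-h'/a_{h'}$, the contracted flags and $\nu_v$ span $R_v$. So $b=0$ on $R_v$, and $\Phi$ also vanishes on blocks. ∎

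*Proof of proposition 5.2.* We follow Wilson's method. Let $W$ be the given design. By lemma 5.3, for large $\lambda$ the vector $(\lambda\sum\nu_v^2,0)$ is $T(W)$ plus a nonnegative rational combination of vectors $T(\gamma)$ of proper null pieces.

Let $I$ be the $\Theta$-graph with $\nu_\theta$ edges of type $\theta$. A *labelling* of a piece is a type-preserving map from its edges to those of $I$, not necessarily injective. Replace each piece by the average of its labellings and clear denominators. We obtain a finite family of labelled pieces and a new $\lambda$, which we take large and even, such that:

1. For flags $i,j$ of $I$ at the same vertex, possibly equal, exactly $\lambda$ covered ordered pairs have the labels $(i,j)$.
2. The diagonal entries at the flags with a given label sum to zero.

The family contains every labelling of every piece of $W$. So we can place it on a labelled graph $G$ in such a way that it contains $W$ itself and every other piece has edges of its own.

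Choose a large prime field $\mathbb F$ of order $\equiv\lambda+1\pmod{2\lambda}$. Its subgroup $U$ of index $\lambda$ does not contain $-1$. We assign a coset of $U$ to each ordered pair of distinct edges of $G$, such that reversing the pair changes the sign. First give distinct cosets to the ordered pairs of edges of $W$. Any other pair of edges carries at most one covered pair of flags. So we can continue in such a way that the $\lambda$ pairs in (1) always receive all $\lambda$ cosets. Theorem 2.4 gives elements $c_e\in\mathbb F$ whose differences lie in the assigned cosets.

For each $u\in U$ and $x\in\mathbb F$, place a copy of the family on $I\times\mathbb F$ by
$$e\mapsto(\operatorname{label}(e),\,uc_e+x).$$
Every pair of flags at one vertex with different second coordinates is then covered exactly once. All diagonal entries are zero by (2). Adding the regular blocks $H_v(I)\times\{x\}$ gives a complete null design containing $W$. ∎

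## 6. Completing designs

From now on we assume an unlimited supply of edges of every type, and we call edges that have not been used *fresh*. Let $\mathcal S$ be the group generated by the forms of the proper null pieces.

**Proposition 6.1.** *Let $C$ be a design of proper pieces with $q_C\in\mathcal S$. Then $C$ can be extended to a complete design by adding null pieces.*

*Proof.* Write $q_C=\sum\epsilon_iq_{\gamma_i}$ with $\epsilon_i=\pm1$. Apply proposition 5.2 to disjoint copies of the $\gamma_i$, and then permute edges of the same type. This gives a finite $\Theta$-graph $\Sigma$ containing all edges used so far, and for every $i$ a complete null design $Z_i$ on $\Sigma$ that contains $\gamma_i$.

We work on $\Sigma\times\mathbb N$ and call the two coordinates the *class* and the *level*. We place $C$ and the $\gamma_i$ on one copy of each class. Call a form *uniform* if each of its rows projects to a multiple of the corresponding $H_v(\Sigma)$.

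*Lifting.* The *slots* of a block are its flags, and the slots of any other piece are its edges. Assign distinct powers of two $c_s$ to all slots $s$ of all pieces of $Z_i$, and let $N_0$ exceed twice the largest. For each piece and each $t\in\mathbb Z/N_0$, take the lift that puts the slot $s$ at level $t+c_s$. All lifts are proper. The differences $c_s-c_{s'}$ are distinct, so two edges lie in at most one common lift. Every row of the total form projects to the corresponding row of $q_{Z_i}$. The lifts therefore form a design with uniform form.

Let $\gamma$ be a proper piece that projects onto a piece of $Z_i$, slot by slot. Identify one lift of that piece with $\gamma$, make all other edges of the lifted design fresh, and omit $\gamma$. We call the result $\gamma^-$. Its form is $-q_\gamma$ plus a uniform form, and every pair it covers involves a fresh edge.

*A uniform design.* If $\epsilon_i=1$, add $\gamma_i^-$ to $C$. If $\epsilon_i=-1$, form $\gamma_i^-$ and add $\gamma^-$ for each of its pieces $\gamma$, without adding the pieces $\gamma$ themselves. The result is a design $W\supset C$ with uniform form. It covers no pair of flags of the same class. We may move its edges to distinct levels, and then it covers no pair of the same level either. By uniformity, a flag $h$ with diagonal entry $k_h$ is paired with exactly $k_h$ flags of each other class at its vertex.

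*The exchange.* Let $N$ be large. For each $v$, join two elements of $H_v(\Sigma)\times\{1,\dots,N\}$ if they differ in both class and level, and call this graph $G_v$. By theorem 2.5, $G_v$ decomposes into cliques with one flag of each class. The same holds for $G_v$ with the pairs covered by $W$ removed. All these cliques are proper regular blocks.

Let $W_1$ consist of the blocks of the first decompositions, and let $W_2$ consist of $W$ and the blocks of the second ones. They cover the same pairs, and both have all diagonal entries equal to $N-1$. So $q_{W_1}=q_{W_2}$. Embed $W_1$ in a complete null design by proposition 5.2, and replace $W_1$ by $W_2$. ∎

The next two lemmas describe the elements of $\mathcal S$ that we need.

**Lemma 6.2.** *For distinct flags $h_1,h_2$ of type $L_{e,1}$ at the same vertex, $\mathcal S$ contains $(h_1-h_2)^2+(\bar h_1-\bar h_2)^2$. For rays the second term is omitted.*

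*Proof.* By (5.1) it suffices to show that $\frac12(y^2+\bar y^2)\in\mathcal S$ for every loop. For contracted rays $z,z'$ we have
$$y^2=(y+z)^2+(y+z')^2+(z+z')^2-(y+z+z')^2-z^2-z'^2\in\mathcal S.$$
Hence $2yz\in\mathcal S$. The flap $(y,z)$ now gives $\frac12(y^2-\bar y^2)\in\mathcal S$, and we add $\bar y^2$. ∎

**Lemma 6.3.** *Let $q$ be a form with integer matrix in the flags at an old vertex $v$, involving no loops. If its rows and its diagonal are regular, then $q\in\mathcal S$.*

*Proof.* Write $[x]$ for the class of $\pi(x)$ in the free abelian group $G=\mathbb Z^{E_v}/(\mathbb Z^{E_v}\cap\mathbb R\omega_v)$. Since $\omega_v>0$, every element of $G$ is the class of arbitrarily large sets of fresh flags.

Call a regular vector *small* if its coefficients are $0,\pm1$. Every regular integer vector $x$ is an integer combination of small ones that involve only its own flags and fresh flags. Indeed, modulo small vectors, a flag of slope $a$ equals a sum of $a$ fresh flags of slope $1$, and all flags of slope $1$ with the same direction are equal. So $x$ is congruent to a multiple of one regular set of fresh flags.

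Let $x,y$ be small with disjoint supports. Complete the set of flags with coefficient $-1$ in $x$ or $y$ to a regular block $B$ by at least two fresh flags. Then
$$2xy=(B+x+y)^2-(B+x)^2-(B+y)^2+B^2\in\mathcal S.$$
It follows that
$$2xy\in\mathcal S\quad\text{for all regular integer vectors }x,y\text{ with disjoint supports.}\tag{6.1}$$
Similarly, $(B+x)^2-B^2\in\mathcal S$ has regular rows and diagonal $x$. We may therefore assume that $\delta(q)=0$, that is, $q=\sum_{h<h'}2q_{hh'}hh'$.

Choose a linear section $\sigma$ of $x\mapsto[x]$ that uses only fresh flags. For vectors $x,x'$ with disjoint supports avoiding these flags, put
$$\beta([x],[x'])=2(x-\sigma[x])(x'-\sigma[x'])\bmod\mathcal S.$$
By (6.1), this does not change if $x$ or $x'$ is replaced by a fresh vector of the same class. So $\beta$ is a well-defined symmetric bilinear map on $G$.

Since its rows are regular, $q$ is a polynomial in regular linear forms. Hence it is unchanged by the substitution $h\mapsto h-\sigma[h]$, and its image in $\operatorname{Sym}^2G$ is zero. The first fact gives $q\equiv\sum_{h<h'}q_{hh'}\beta([h],[h'])$. The second shows that this sum vanishes, as $\operatorname{Sym}^2G$ is torsion-free. ∎

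## 7. The exceptional blocks

It remains to extend the cells of $\Delta$ to a design whose form lies in $\mathcal S$. The additional blocks play the role of the exceptional curves on a blown-up plane.

**Lemma 7.1.** *Fix $r$ and $C_0$. Let $P$ be a positive definite form with integer matrix on a lattice $L$ of rank $r$. Let $\kappa\in L^\vee$ satisfy $\kappa(x)\equiv P(x)\pmod2$ and $\kappa(x)^2\le C_0P(x)$ for all $x\in L$.*

*If the minimum of $P$ is large enough, there are a basis $x_j$ with dual basis $b_j$, a finite family $\mathcal O$ in $L^\vee$ and integers $n_j\ge cP(x_j)$ such that*
$$P=\sum_{w\in\mathcal O}w^2+2\sum_jn_jb_j^2,\qquad\sum_{w\in\mathcal O}w=\kappa,\qquad\sum_{w\in\mathcal O}|w(x_j)|=O\Big(\sqrt{P(x_j)}\Big).$$
*The constant $c>0$, the implied constant and the required minimum depend only on $r$ and $C_0$.*

*Proof.* Take a Minkowski reduced basis and put $D_j=P(x_j)$, so that $D_1\le\dots\le D_r$. By reduction theory, $P\ge4c\sum D_jb_j^2$ for some $c=c(r)>0$. Write the difference as a sum of $r$ squares of real linear forms. Their $j$-th coefficients have absolute value at most $\sqrt{D_j}$. Round these forms to integer ones and put them into $\mathcal O$.

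The remainder $P-\sum_{\mathcal O}w^2$ has diagonal entries $4cD_j+O(\sqrt{D_j})$, and entries $E_{ij}=O(\sqrt{D_j})$ for $i<j$. For each $i<j$, add $t$ forms $b_i+yb_j$ to $\mathcal O$, where the integers $y$ sum to $E_{ij}$ and satisfy $|y|\le|E_{ij}|/t+1$. The remainder becomes diagonal, with entries
$$4cD_j+O\big(\sqrt{D_j}+D_j/t+t\big).$$
Now add $O(\sqrt{D_j}+t)$ copies of $\pm b_j$ so that $\sum_{\mathcal O}w=\kappa$. If we choose first $t$ and then the minimum large, the diagonal entries are still at least $2cD_j$. They are congruent to $P(x_j)-\kappa(x_j)$ modulo $2$, hence even. ∎

We apply this to $P_v=-Q_v$ on the lattice
$$L_v=(\mathbb Z^{E_v}\cap\omega_v^\perp)/(\mathbb Z^{E_v}\cap N_v).$$
The restriction map $\Lambda_v\to L_v^\vee$ is surjective, and its kernel consists of the integer vectors in $\mathbb R\omega_v$. Put $\phi_v=Q_v(1,\dots,1)$ and $\kappa_v=K_v-\phi_v$. Then $\kappa_v\equiv\alpha\pmod2$, so $\kappa_v(x)\equiv P_v(x)\pmod 2$.

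**Lemma 7.2.** *There are a constant $C_0$ and polarisations with the given spaces $N_v$ for which the minima of all $P_v$ are arbitrarily large, while the squares of $\kappa_v$, $\phi_v$ and the rows of $Q_v$ are at most $C_0P_v$ on $L_v$.*

*Proof.* Let $\Omega$ be the space of rational functions on the edges that are orthogonal to $N_v$ at every $v$. It contains $\omega$ and all $\operatorname{div}\varphi$. Since $\Delta$ is simplicial, it maps onto $\mathbb Q\omega_v+\operatorname{im}Q_v=N_v^\perp$ for each $v$.

Fix norms on the spaces $\mathbb R^{E_v}/N_v$. For all $\omega'$ in a small neighbourhood of $\omega$ in $\Omega$, we have $\omega'>0$ and $-Q_v(x)\ge\varepsilon|x|^2$ on $\omega_v'^\perp/N_v$, with a fixed $\varepsilon>0$. These $\omega'$ are polarisations with the same $N_v$, and the bound $C_0$ holds uniformly.

The nonzero lattice vectors $x\in\mathbb R^{E_v}/N_v$ below a given norm define finitely many proper hyperplanes $\omega'_v\cdot x=0$ in $\Omega$. We choose $\omega'$ outside them. ∎

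Changing the polarisation in this way affects neither canonical divisors nor linear maps. We fix an integer polarisation $\omega$ with sufficiently large minima.

**Proposition 7.3.** *For a suitable $A$, one can add fresh edges to $\Gamma$, among them a contracted ray $z_v$ at each old vertex, and choose blocks $B_p$ at the old vertices such that:*

1. *The blocks involve no loops and form a design together with the cells of $\Delta$.*
2. *Every block at $v$ satisfies $\pi(B_p)\in\Lambda_v$.*
3. *The rows of $Q_v+2z_v\phi_v+\sum_pB_p^2$ are regular.*
4. *We have $\sum_p\pi(B_p)\in\kappa_v+\mathbb R\omega_v$.*

*Proof.* We treat each vertex $v$ separately and identify $E_v$ with $\{1,\dots,k\}$. If $L_v=0$, no blocks are needed. Otherwise $k\ge2$, and we apply lemma 7.1. We first construct the index set of the blocks, whose elements we call *points*. Each flag is then described by the set of points whose blocks contain it.

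*Points.* Each point $p$ has a value $w_p\in L_v^\vee$. We take the members of $\mathcal O$, and for each $j$ the *basic* points $(j,\pm,t)$, with $t\in\mathbb Z/n_j$ and value $\pm b_j$. Then
$$\sum w_p^2=P_v,\qquad\sum w_p=\kappa_v.$$

*Sets.* Every $w\in L_v^\vee$ is the sum of the values on a set of basic points that contains $|w(x_j)|$ points with index $j$, all of the same sign. Choose such sets
$$S_e\ (e\in E_v),\qquad S_z,\qquad S'_{p,e}\ (p\in\mathcal O,\ e\in E_v),$$
with sums $-Q_ve$, $-\phi_v$ and $-w_p$ respectively. Together they need $O(\sqrt{P_v(x_j)})$ points with index $j$. As $n_j\ge cP_v(x_j)$, we can make them pairwise disjoint. Put $S_{p,e}=S'_{p,e}\cup\{p\}$.

We may also assume $n_j>2k$. For each $e$ and $j$, the pairs
$$\{(j,+,t),(j,-,t+2e)\},\qquad\{(j,+,t),(j,-,t+2e+1)\}$$
form a cycle through all basic points with index $j$. We call them the *$e$-pairs*. Any two of the sets $S_e$, $S_z$, $S_{p,e}$ and the pairs have at most one point in common. The values sum to zero on each $S_{p,e}$ and on each pair.

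*Weights.* Lift each $w_p$ to $m_p\in\Lambda_v$, with positive coordinates if $p\in\mathcal O$. The vector $\sum_pw_p(x_j)m_p+Q_vx_j\in\Lambda_v$ vanishes on $L_v$. By changing the lift of $(j,+,0)$ we make it zero. Its $e$-th coordinates, for all $j$, then give
$$\sum_pm_{p,e}\,w_p=-Q_ve=\sum_{p\in S_e}w_p\quad\text{in }L_v^\vee.\tag{7.1}$$

Fix $e$. Give $S_e$ the weight $1$ and $S_{p,e}$ the weight $m_{p,e}$. At each basic point $p'$, subtract from $m_{p',e}$ the weights of those of these sets that contain $p'$. By (7.1), for each $j$ the remainders have the same sum over the points $(j,+,t)$ as over the points $(j,-,t)$. Solving successively along the cycle, we find integer weights on the $e$-pairs that add up to the remainder at every basic point.

Now add $2N\omega_v$ to the lifts of all basic points, and add $N\omega_e$ to the weights of all $e$-pairs. For large $N$ all weights are positive. For every point $p$ and every $e$, the weights of the sets belonging to $e$ that contain $p$ add up to $m_{p,e}$.

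*Blocks.* Let $A\ge2$ bound all weights at all vertices. Associate the flag $e$ of $\Gamma$ to $S_e$, and the ray $z_v$ to $S_z$. To each set $S_{p,e}$ or $e$-pair of weight $a$, associate the flag at $v$ of a fresh edge of type $L_{e,a}$. Let $B_p$ consist of the flags whose sets contain $p$. It has at least $k\ge2$ elements, and $\pi(B_p)=m_p$. This gives (2) and (4).

Two flags lie in at most one block, and two flags of $\Gamma$ lie in none. This gives (1).

Finally, consider the row of $\sum B_p^2$ at a flag with set $S$. Its image under $\pi$ lies in $\Lambda_v$ and restricts to $\sum_{p\in S}w_p$ on $L_v$. This sum is $-Q_ve$ for the flag $e$, it is $-\phi_v$ for $z_v$, and it is zero otherwise. In each case it cancels the corresponding row of $Q_v+2z_v\phi_v$, which proves (3). ∎

*Proof of theorem 3.1.* Let $C$ be the design formed by the cells of $\Delta$ and the blocks of proposition 7.3. Put $g_e=(K_e-\operatorname{val}(e))/2\in\mathbb Z$. Take two fresh edges of type $L_{e,1}$ for each $e$, with flags $o_{v,e},o'_{v,e}$ at $v$. By lemmas 4.4 and 6.2, $q_C$ is congruent modulo $\mathcal S$ to $\sum_vq_v$, where
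$$q_v=Q_v+2z_v\phi_v+\sum_pB_p^2-\sum_{e\in E_v}g_e(o_{v,e}-o'_{v,e})^2.$$
The matrix of $q_v$ is integral, and its rows are regular by (3). Moreover,
$$\pi(\delta(q_v))=-\alpha-2g+\sum_p\pi(B_p)=\phi_v-K_v+\sum_p\pi(B_p),$$
so its diagonal is regular by (4). Lemma 6.3 gives $q_C\in\mathcal S$. By proposition 6.1 we can complete $C$ with null pieces, and proposition 4.3 then gives a smooth tropical surface $Y\supset\Delta$.

Define $\rho$ to be the identity on $\Delta$ and the map of definition 5.1 on the null cells. On an added cell $e\times\mathbb R_{\ge0}$, let it be the projection to $e$ followed by the map to $\Gamma$. This is a retraction of the required kind.

Let $f$ be a linear function on $\Delta$, with slope vector $u$ at the point below a vertex $v$ of $Y$. Then $f\circ\rho$ has slope $u\cdot\pi(h)$ along a flag $h$. We have $u\cdot\omega_v=0$ at every vertex, and $u\perp\Lambda_v$ at the old ones. So the slopes sum to zero over every block and every $H_v$. By proposition 4.3, $f\circ\rho$ is a morphism. ∎
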